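\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bp}{\mathbf p}
\newcommand{\rp}{\mathrm p}
\newcommand{\rF}{\mathrm F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\nin}[1]{\|#1\|_{\mathrm{in}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Relaxation of nearly circular bilayers]{Relaxation of Nearly Circular Bilayers under the Strong FCH Flow: a Short Proof}
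\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Promislow showed that, under a pearling stability condition, the mass preserving $L^2$-gradient flow of the strong functionalized Cahn--Hilliard energy carries an $\eps^{5/2}$-neighborhood of a manifold of nearly circular bilayers to a circular equilibrium. We give a short, self-contained proof. One corrector, obtained from a linear ODE, makes the residual tangent to the manifold up to a relative error of order $\eps$. The pearling and fast modes can then be handled together in $L^2$, and a single Lyapunov function yields both invariance of the neighborhood and exponential decay. The decay estimates control one more derivative of the interface than before.
\end{abstract}
\maketitle

\section{Introduction}
The functionalized Cahn--Hilliard (FCH) energy \cite{GHPY} describes a surfactant that assembles into bilayers of width $\eps\ll1$ inside a solvent. On a flat two-dimensional torus $\Omega$ its strong scaling is, up to a constant factor,
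\[
\mathcal F(u)=\int_\Omega \frac12\mu(u)^2-\eps\Big(\frac{\eta_1}{2}\eps^2|\nabla u|^2+\eta_2W(u)\Big)\dd x,
\qquad \mu(u)=-\eps^2\Delta u+W'(u).
\]
The smooth double well $W$ has minima $b_-<b_+$ with $W(b_-)=0>W(b_+)$ and $W''(b_-)>0$. We fix $\eta_1>0$ and $\eta_2\in\mathbb R$, put $\eta_d=\eta_1-\eta_2$, and study
\begin{equation}\label{flow}
\p_tu=-\Pi_0\rF(u),\qquad
\rF(u)=\big(-\eps^2\Delta+W''(u)-\eps\eta_1\big)\mu(u)+\eps\eta_dW'(u),
\end{equation}
where $\Pi_0$ subtracts the mean. The flow conserves the mass
\begin{equation}\label{mass}
\int_\Omega(u-b_-)\dd x=\eps M_0 .
\end{equation}

The cross-section of a bilayer is close to the even solution $\phi_0$ of $\phi_0''=W'(\phi_0)$ homoclinic to $b_-$. Set
\[
m_0=\int_{\mathbb R}(\phi_0-b_-)\dd z,\qquad m_1=\|\phi_0'\|_{L^2(\mathbb R)},\qquad
\sigma_1^*=-\frac{\eta_1+\eta_2}{2m_0}m_1^2 .
\]
The bilayer exchanges mass with the bulk, and $\sigma_1^*$ is the leading order bulk density at which this exchange stops. By Sturm--Liouville theory $L=-\p_z^2+W''(\phi_0)$ has simple eigenvalues $\lambda_0<\lambda_1=0$, with normalized eigenfunctions $\psi_0$ (even) and $\psi_1=\phi_0'/m_1$. The rest of its spectrum is positive and bounded away from zero. Perturbations along $\psi_1$ move the interface (meander), and those along $\psi_0$ change its width (pearling). We assume throughout the pearling stability condition
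\begin{equation}\label{PSC}
\lambda_*:=\sigma_1^*S_1+\eta_d\lambda_0>0,\qquad
S_1=\int_{\mathbb R}W'''(\phi_0)(L^{-1}1)\psi_0^2\dd z .
\end{equation}

Chen and Promislow \cite{CP} construct a manifold of bilayers $\Phi_\bp$ whose interfaces are $\delta$-close in $H^3$ to a circle of radius $R_0$ and carry frequencies up to $N\sim\rho^{1/4}/\eps$. Both $\delta$ and $\rho$ are independent of $\eps$. Their main result \cite[Theorem 5.8]{CP} concerns data within $\eps^{5/2}$ of this manifold, with interface length within $O(\eps^{1/2}\delta)$ of its equilibrium value. The solution stays near the manifold and converges to a circular equilibrium at the rate $e^{-c\eps^4t}$. Their proof follows the meander, pearling and fast modes separately. It imports from \cite{CP2} a conditional stability theorem and $O(\eps^2)$ coupling bounds, which depend on corrected slow spaces and on a frequency gap between meander and pearling.

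We prove this result, as Theorem \ref{main}, without using any estimate from \cite{CP,CP2}. Two constants in the printed statement need correction, as explained in Remark \ref{compare}. The simplification comes from replacing the perturbation $v^\perp=u-\Phi_\bp$ by $v=v^\perp+w$, for an explicit corrector $w$. If the interface has speed $D$, the non-tangential forcing of $v$ is then only $\eps^{1/2}D$. Even the weakest damping rate $\eps$, that of pearling, keeps $v$ of size $\eps^{-1/2}D$. The elementary $O(\eps)$ coupling bound now shows that $v$ changes the interface velocity by $\eps D$ in $L^2$, and so by $N\eps D\sim\rho^{1/4}D$ in $H^1$. For small $\rho$ this closes the argument. We need no equation for the pearling amplitudes, no frequency gap, and no cancellation from corrected slow spaces.

The manifold, the scalings and the weighted norm of $\bp$ used below are those of \cite{CP,CP2}. The splitting into meander and pearling modes, and condition \eqref{PSC}, come from \cite{DHPW,HP,KP}, and circular equilibria were constructed in \cite{DHPW}. Our coercivity proof uses the reduction to normal fibers developed for the Allen--Cahn operator in \cite{XC,dMS}. Viewing the fourth order linearization as a perturbed square is common to \cite{HP,KP} and to work on the Willmore limit \cite{FL,YC}. Compensating for a weak spectral bound by a better approximate solution is a familiar device for the Cahn--Hilliard equation \cite{ABC}.

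Section \ref{s:geo} describes the interfaces by an explicit formula. Section \ref{s:man} contains the manifold, the corrector and the linear estimates. Section \ref{s:dyn} treats the evolution of $\bp$, and Section \ref{s:stab} that of $v$ and the theorem. The definition of the manifold presupposes a circular equilibrium. The Appendix shows that the same estimates produce one.

\subsection{Notation}
\begin{enumerate}
\item We choose first $\delta$, then $\rho$, then $\eps$ sufficiently small. The positive constants $C,c$, and those implied by $\lesssim$, $\sim$ and $O(\cdot)$, are independent of all three.
\item Let $\bS=\mathbb R/2\pi\mathbb Z$. On $\Omega$ or $\bS$, the $L^2$ norm and product are $\|\cdot\|$ and $\ip{\cdot,\cdot}$, and $\|f\|_{j,\eps}=\sum_{i\le j}\eps^i\|\nabla^if\|$. The mean over $\Omega$ is $\ip f$. The inner norm is given by $\nin f^2=\|f\|^2+\eps^4\|f\|_{H^2}^2\sim\|f\|_{2,\eps}^2$.
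\item We use the Moser estimates \cite[Chapter 13]{Taylor}: $\|fg\|_{H^j}\lesssim\|f\|_\infty\|g\|_{H^j}+\|g\|_\infty\|f\|_{H^j}$, and $\|\Psi(f)-\Psi(0)\|_{H^j}\lesssim\|f\|_{H^j}$ for smooth $\Psi$ and $\|f\|_\infty\lesssim1$.
\end{enumerate}

\section{Nearly circular interfaces and local coordinates}\label{s:geo}
Identify $\mathbb R^2$ with $\mathbb C$. Fix $R_0>0$ and $0<\ell\le R_0/8$ such that a closed disc of radius $R_0+3\ell$ embeds in $\Omega$. Fix an integer $N$ with $\eps N\sim\rho^{1/4}$. Let $G$ be the space of real trigonometric polynomials of degree at most $N$, and $P$ the orthogonal projection onto $G$. On $G$ each derivative costs at most a factor $N\le\eps^{-1}$.

To $\bp=(\rp_0,\rp_1,\rp_2,\hat\bp)\in\mathbb R^{2N+1}$ we attach a radius, a center and a shape:
\[
R=R_0(1+\rp_0),\qquad a=\frac{\rp_1+i\rp_2}{\sqrt{2\pi R_0}},\qquad
h(y)=\sum_{k=2}^N\frac{\rp_{2k-1}\cos ky+\rp_{2k}\sin ky}{R_0\sqrt{2\pi R_0}} .
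\]
We write $|h|_j^2=\sum_{k=2}^Nk^{2j}(\rp_{2k-1}^2+\rp_{2k}^2)\sim\|h\|_{H^j}^2$. In \cite{CP} the norm $|h|_j$ is denoted $\|\hat\bp\|_{\mathbb V_j^2}$.

\begin{defn}[Interfaces]
For $|\rp_0|+|h|_3\lesssim\delta$ the curve $\Gamma_\bp$ is parameterized over $y\in\bS$ by
\begin{equation}\label{curve}
\gamma=a+\frac RA(1+h)e^{i\theta},\qquad
\theta'=\frac{\sqrt{A^2-h'^2}}{1+h},\qquad \int_0^{2\pi}(\theta-y)\dd y=0,
\end{equation}
where $A$ is the constant for which $\int_\bS\theta'\dd y=2\pi$.
\end{defn}

The last integral increases with $A$ and equals $2\pi A+O(|h|_1^2)$. Hence $A$ is well defined, smooth in $h$, and equal to $1+O(|h|_1^2)$. With $\sin\beta=h'/A$ we have $\gamma'=iRe^{i(\theta-\beta)}$. So $s=Ry$ is arc length, and the outer normal and the curvature, taken positive on circles, are
\begin{equation}\label{kappa}
n=e^{i(\theta-\beta)},\qquad
R\kappa=\theta'-\beta'=\frac{A\cos\beta}{1+h}-\frac{h''}{A\cos\beta}.
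\end{equation}
Formula \eqref{curve} solves the implicit equations of \cite[Definition 2.3]{CP}. There the origin of $y$ is fixed by $\theta(0)=0$. Moving the origin translates $h$ and leaves the curve, $R$, $a$ and all $|h|_j$ unchanged.

A dot denotes the derivative along a path in $\bp$. We introduce
\[
V=\dot\gamma\cdot n,\qquad \xi=\dot R+\dot a\cdot e^{iy}+R\dot h\in G .
\]
Thus $V$ is the normal velocity, and $\dot\bp\mapsto\xi$ is an isomorphism with $\|\xi\|\sim|\dot\bp|$.

\begin{lemma}\label{l:geo}
For each fixed $j\ge0$,
\begin{gather}
\|R\kappa-1+h+h''\|_{H^j}\lesssim\delta|h|_{j+2},\qquad
\|(\eps\p_y)^j(R\kappa-1)\|_\infty\lesssim\delta,\label{g1}\\
\|\dot\gamma\|_{j,\eps}+\eps\|\dot n\|_{j,\eps}+\eps^2\|\dot\kappa\|_{j,\eps}+|\dot A|\lesssim\|\xi\| .\label{g2}
\end{gather}
For $j=0,1$ we also have
\begin{equation}\label{g3}
\|V-\xi\|_{H^j}\lesssim\delta\|\xi\|_{H^j}.
\end{equation}
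\end{lemma}

\begin{proof}
The functions $h,h',h''$ and their $\eps\p_y$-derivatives are $O(\delta)$ in $L^\infty$. By \eqref{kappa}, $R\kappa-1+h+h''$ is $A-1$ plus a smooth function of $(A-1,h,h',h'')$ vanishing to second order. The Moser estimates and the chain rule give \eqref{g1}. Next,
\[
\dot\theta'=\frac{\dot A}{(1+h)\cos\beta}-\Big(\frac{\theta'}{1+h}-b'\Big)\dot h-(b\dot h)',
\qquad b=\frac{\tan\beta}{1+h}.
\]
The coefficients of $\dot A$ and $-\dot h$ are $1+O(\delta)$, while $b$, $\beta$ and $\theta-y$ are $O(\delta)$ in $W^{1,\infty}$. Since $\dot\theta'$ and $\dot h$ have mean zero, $|\dot A|\lesssim\delta\|\dot h\|$. Since $\dot\theta$ has mean zero, $\|\dot\theta\|_{H^j}\lesssim\|\dot h\|_{H^j}$ for $j=0,1$, and $\|\dot\theta\|_{j,\eps}\lesssim\|\dot h\|$ for all $j$. Differentiating \eqref{curve} and \eqref{kappa} now gives \eqref{g2}. Finally, with $\varrho=R(1+h)/A$,
\[
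V=\dot a\cdot n+\dot\varrho\cos\beta-\varrho\,\dot\theta\sin\beta ,
\]
and the same bounds give \eqref{g3}.
\end{proof}

Up to translation $\Gamma_\bp$ is $C^2$-close to the circle of radius $R_0$. Hence $x=\gamma(y)+\eps zn(y)$ defines coordinates on the tube $|\eps z|\le2\ell$. With $J=1+\eps z\kappa$ we have $\mathrm dx=\eps RJ\dd z\dd y$ and
\begin{equation}\label{lap}
\eps^2\Delta=\p_z^2+K\p_z+\mathcal T,\qquad K=\eps\kappa/J,\qquad \mathcal T=(\eps J^{-1}\p_s)^2 .
\end{equation}
By \eqref{g1}, the norms $\|\cdot\|_{j,\eps}$ on the tube can be computed with $\p_z$ and $\eps\p_y$ in place of $\eps\nabla$. Differentiating the coordinates at fixed $x$ gives
\begin{equation}\label{dots}
\dot z=-V/\eps,\qquad RJ\dot y=-(\dot\gamma+\eps z\dot n)\cdot in .
\end{equation}

\section{Bilayer manifold and linear estimates}\label{s:man}

\subsection{Bilayer manifold}
A \emph{profile} is a smooth function $g=g^\infty(\sigma)+g^0(z;\kappa,\sigma)$ of $z\in\mathbb R$, $R_0\kappa\in[\frac12,2]$ and $|\sigma-\sigma_1^*|\le1$. It may depend on $\eps$. We write $g=\cO(\eps^j)$ if each derivative of $g^\infty$, and each derivative of $g^0$ times any power of $z$, is $O(\eps^j)$. We call $g$ \emph{localized} if $g^\infty=0$. For a function of $(\kappa,\sigma)$ alone, $\cO(\eps^j)$ means that each derivative is $O(\eps^j)$. Primes on profiles are $z$-derivatives. On $\cO(1)$ profiles orthogonal to $\phi_0'$ the operator $L$ is invertible, and $L^{-1}$ preserves parity and localization. Note that $L(z\phi_0')=-2\phi_0''$.

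Fix a smooth cutoff $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A profile becomes a function on $\Omega$, denoted by the same letter, as follows. Multiply $g^0$ by $\chi(\eps|z|/\ell)$, set $\kappa=\kappa(y)$, and extend by $g^\infty$ off the tube. The cutoff acts linearly and changes an $\cO(1)$ profile by $\cO(\eps^j)$ for every $j$, so we absorb its effect in the remainders. If $g=\cO(1)$ is localized and $b=b(y)$, then
\begin{equation}\label{loc}
\|bg\|_{j,\eps}\lesssim\eps^{1/2}\|b\|_{j,\eps},\qquad
|\ip{bg}|\lesssim\eps\|b\|,\qquad
|\ip{bg}|\lesssim\eps^2\|b\|\ \text{ if $g$ is odd}.
\end{equation}

The bilayer profile, always understood to be cut off, is
\[
\phi=\phi_0+\eps\phi_1(z;\sigma)+\eps^2\phi_2(z;\kappa,\sigma)+\eps^3\phi_3(z),\qquad
\phi_1=\sigma L^{-2}1+\tfrac{\eta_d}2L^{-1}(z\phi_0'),
\]
with $\phi_2,\phi_3=\cO(1)$ specified next. Let $\rF_{\rm rad}$ be the profile obtained from $\rF(\phi)$ by dropping $\mathcal T$ in \eqref{lap}. Put $\mu_0=-\phi''+W'(\phi)$. Since $K'=-K^2$ and $(-\p_z^2+W''(\phi))\phi'=\mu_0'$,
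\begin{equation}\label{Frad}
\begin{aligned}
\rF_{\rm rad}={}&(-\p_z^2+W''(\phi)-\eps\eta_1)\mu_0+\eps\eta_dW'(\phi)\\
&+K(\eps\eta_1\phi'-2\mu_0')-K^2\phi''+K^3\phi' .
\end{aligned}
\end{equation}
As $L^2\phi_1=\sigma-\eta_d\phi_0''$, Taylor expansion gives
\begin{equation}\label{Fexp}
\rF_{\rm rad}=\eps\sigma+\eps^2\rF_2+\cO(\eps^3),\qquad
\rF_2=L^2\phi_2+f_{\rm ev}+\kappa f_{\rm odd}-\kappa^2\phi_0'' .
\end{equation}
Here $f_{\rm ev}(z;\sigma)$ is even and determined by $\phi_0,\phi_1$, and $f_{\rm odd}=\eta_1\phi_0'-2(L\phi_1)'$. Using $2\phi_0''=-L(z\phi_0')$ we find
\begin{equation}\label{solv}
\int\rF_2\,\phi_0'\dd z=\kappa\Big(\eta_1m_1^2-\int z\phi_0'\,L^2\phi_1\dd z\Big)=m_0\kappa(\sigma-\sigma_1^*).
\end{equation}
We can therefore choose $\phi_2$ so that
\begin{equation}\label{phi2}
\rF_2=0\quad\text{when }\sigma=\sigma_1^* .
\end{equation}
Any such choice is allowed, including that of \cite[Lemma 3.4]{CP}.

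\begin{defn}[Circular equilibrium]\label{d:eq}
A circular equilibrium consists of a radius $R_*=1/\kappa_*=R_0(1+\rp_0^*)$ with $|R_*-R_0|\le\ell$, a number $\sigma_*=\sigma_1^*+O(\eps)$, a profile $\phi_3(z)=\cO(1)$, and a function $\phi_e$ with $\|\phi_e\|_{C^5(\Omega)}\le\eps^{10}$. We require that $\Phi_*=\phi(z;\kappa_*,\sigma_*)+\phi_e$, built on the circle $|x|=R_*$, be a stationary solution of \eqref{flow} with mass \eqref{mass}.
\end{defn}

We fix any circular equilibrium. In \cite{CP} it is taken from \cite{DHPW}, with $\phi_e$ exponentially small. Proposition \ref{exist} gives an independent existence proof.

Put $\nu_b=|\Omega|/W''(b_-)^2$. Because $\phi_0+\eps\phi_1$ is even and independent of $\kappa$, integration in the coordinates of $\Gamma_\bp$ gives
\begin{equation}\label{massf}
\frac1\eps\int_\Omega(\phi+\phi_e-b_-)\dd x
=2\pi Rm_0+\nu_b\sigma+\eps g_1(R,\sigma)+\eps^2\int_\bS g_2(R,\kappa,\sigma)\dd y,
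\end{equation}
where $g_1,g_2$ and their derivatives are bounded. Applied to $\Phi_*$ this yields
\begin{equation}\label{p0}
\rp_0^*=\frac{\sigma_0-\sigma_1^*}{c_\sigma}+O(\eps),\qquad
\sigma_0:=\frac{M_0-2\pi R_0m_0}{\nu_b},\qquad c_\sigma:=\frac{2\pi R_0m_0}{\nu_b}.
\end{equation}
We assume that the mass and the base radius are compatible, in the sense that
\begin{equation}\label{compat}
|\sigma_0-\sigma_1^*|\le c_\sigma\delta .
\end{equation}
In particular $|\rp_0^*|\lesssim\delta$.

\begin{defn}[Bilayer manifold]
Let $r=\rp_0-\rp_0^*$ and $\cP_\delta=\{\bp:\ \eps^{-1/2}|r|+|h|_3<\delta\}$. For $\bp\in\cP_{2\delta}$ set
\[
\Phi_\bp=\phi(z;\kappa,\sigma)+\phi_e(\,\cdot-a),
\]
with $\sigma=\sigma(\bp)$ determined by \eqref{mass}.
\end{defn}

From now on $\bp\in\cP_{2\delta}$. By \eqref{massf} and \eqref{g1}, $\sigma(\bp)$ is well defined and smooth, and
\begin{equation}\label{tau}
\tau:=\sigma-\sigma_*=-c_\sigma r+O(\eps|r|+\eps^2|h|_2).
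\end{equation}
For $j=0,1$ we define $Z_j:L^2(\bS)\to L^2(\Omega)$ and its adjoint by
\[
Z_j\zeta=(\eps R)^{-1/2}\zeta(y)\psi_j(z),\qquad Z_j^*f=(\eps R)^{1/2}\int f\psi_jJ\dd z .
\]
Both are uniformly bounded in $L^2$ and in $\|\cdot\|_{2,\eps}$, and
\begin{equation}\label{ZZ}
Z_i^*Z_j=\delta_{ij}+O(\eps),\qquad |\ip{Z_1\zeta}|\lesssim\eps^{3/2}\|\zeta\| .
\end{equation}
With $\alpha=m_1(R/\eps)^{1/2}\sim\eps^{-1/2}$ we have $\alpha Z_1\zeta=\eps^{-1}\zeta\phi_0'$.

\begin{lemma}\label{l:tan}
We have $\nin{\dot\Phi_\bp+\alpha Z_1V}\lesssim\eps^{1/2}\|\xi\|$, and hence $\nin{\dot\Phi_\bp}\lesssim\eps^{-1/2}\|\xi\|$. If $g=\cO(\eps^2)$ is localized, then $\|\dot g\|\lesssim\eps^{1/2}\|\xi\|$.
\end{lemma}

\begin{proof}
By \eqref{dots}, every profile satisfies
\[
\dot g=-\eps^{-1}Vg'+(\dot\kappa+\dot y\,\p_y\kappa)\,\p_\kappa g+\dot\sigma\,\p_\sigma g .
\]
The profiles $\phi'-\phi_0'=\cO(\eps)$ and $\p_\kappa\phi=\cO(\eps^2)$ are localized. So Lemma \ref{l:geo} and \eqref{loc} give $\dot\Phi_\bp=-\alpha Z_1V+\dot\sigma\p_\sigma\phi+O(\eps^{1/2}\|\xi\|)$ in the inner norm. Take means. Since $\ip{\dot\Phi_\bp}=0$ and $\ip{\p_\sigma\phi}\sim\eps$, we get $\eps|\dot\sigma|\lesssim\eps^{1/2}\|\xi\|$ from \eqref{ZZ}. As $\nin{\p_\sigma\phi}\lesssim\eps$, the first claim follows. The displayed formula also gives the last one.
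\end{proof}

\subsection{Correction of the residual}
Let $\cL=-\eps^2\Delta+W''(\Phi_\bp)$. The derivative of $\rF$ at $\Phi_\bp$ is
\begin{equation}\label{lin}
\bL=\cL^2-\eps\eta_1\cL+\eps q,\qquad
q=\eps^{-1}\mu(\Phi_\bp)W'''(\Phi_\bp)+\eta_dW''(\Phi_\bp).
\end{equation}
The function $q$ is uniformly bounded. On the tube, \eqref{lap} gives
\begin{equation}\label{Lloc}
\begin{gathered}
q=(L\phi_1-\kappa\phi_0')W'''(\phi_0)+\eta_dW''(\phi_0)+O(\eps),\\
\cL=L-\eps^2\p_s^2+\eps\mathcal Q .
\end{gathered}
\end{equation}
Here $\mathcal Q$ has order two in $(\p_z,\eps\p_y)$. Its coefficients, and their first two derivatives in $(\p_z,\eps\p_y)$, are $O(1+|z|)$.

The linearized velocity of the interface, and its size in $H^j$, are
\begin{equation}\label{xi0}
\xi_0=-\frac{\eps^3m_0c_\sigma}{m_1^2R}\,r-\frac{\eps^4}{R^3}(1+\p_y^2)^2h,\qquad
D_j=\eps^3|r|+\eps^4|h|_{4+j}\quad(j=0,1).
\end{equation}

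\begin{lemma}\label{l:res}
There are a function $U$ on $\bS$ and a massless function $w$ on $\Omega$, both smooth in $\bp$, such that
\begin{gather}
\Pi_0\big(\rF(\Phi_\bp)-\bL w\big)=\alpha Z_1U+\cR,\qquad
\|U-\xi_0\|_{H^j}\lesssim\delta D_j\quad(j=0,1),\label{res1}\\
\|\cR\|+\|Z_1^*w\|+\eps\nin w\lesssim\eps^{1/2}D_0,\qquad
\|\dot w\|\lesssim\eps^{1/2}\|\xi\| .\label{res2}
\end{gather}
\end{lemma}

\begin{proof}
Let $f=\rF_{\rm rad}-\rF_{\rm rad}^\infty$, which vanishes for $|\eps z|\ge2\ell$, and let $f_*=f(\,\cdot\,;\kappa_*,\sigma_*)$. We regard both as functions on $\Omega$ without a further cutoff.

\smallskip\noindent\emph{Step 1. The equilibrium.}
Put $\cR_e=f_*+\rF(\Phi_\bp)-\rF(\phi)$. When $r=0$ and $h=0$, both $\rF(\Phi_\bp)$ and $\rF(\phi)-f_*$ are constant, so $\cR_e$ is constant. The bound on $\phi_e$ then gives $|f_*|+|f_*'|\lesssim\eps^{10}$. Join such a point to $\bp$ by a segment with $a$ fixed. Along it
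\[
\|\dot\cR_e\|\lesssim\eps^{10}\big(\eps^{-1}\|V\|+\nin{\dot\Phi_\bp}\big)\lesssim\eps^9\|\xi\|,
\]
because the fourth order terms cancel in $\rF'(\Phi_\bp)-\rF'(\phi)$. Hence $\|\Pi_0\cR_e\|\lesssim\eps^9(|r|+|h|_0)\lesssim\eps^{1/2}D_0$.

\smallskip\noindent\emph{Step 2. The radial part.}
Define $\Lambda(\kappa,\sigma)$ and a localized profile $\omega$ by
\begin{equation}\label{omega}
f-f_*=\Lambda\phi_0'+L^2\omega,\qquad \int\omega\phi_0'\dd z=0 .
\end{equation}
By \eqref{Fexp} and \eqref{phi2}, $f=\cO(\eps^2)$, and $f=\cO(\eps^3)$ at $\sigma=\sigma_*$. Therefore
\begin{equation}\label{omega2}
f-f_*\ \text{ and }\ \omega\quad\text{have the form}\quad\tau\,\cO(\eps^2)+(\kappa-\kappa_*)\,\cO(\eps^3).
\end{equation}
To find $\Lambda$, multiply \eqref{Frad} by $\phi'$ and integrate. The first line contributes only exact derivatives, and so does $(-K^2\phi''+K^3\phi')\phi'=-\frac12(K^2\phi'^2)'$. Thus
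\begin{equation}\label{ident}
\int f\phi'\dd z=\int K\big(\eps\eta_1\phi'^2-2\phi'\mu_0'\big)\dd z .
\end{equation}
Take $\sigma=\sigma_*$. By \eqref{phi2},
\[
\phi=\phi_{\rm ev}(z)+\eps^2\phi_{\rm odd}(z;\kappa)+\eps^2\kappa^2L^{-2}\phi_0''+\cO(\eps^3),
\]
where $\phi_{\rm ev}=\phi_0+\cO(\eps)$ is even and $\phi_{\rm odd}=\cO(1)$ is odd. So the bracket in \eqref{ident} equals
\[
\eps T_{\rm ev}(z)+\eps^2T_{\rm odd}(z;\kappa)+\eps^2\kappa^2\phi_0'(z\phi_0')'+\cO(\eps^3),
\]
with localized $\cO(1)$ profiles of the indicated parity. Now $K=\eps\kappa-\eps^2\kappa^2z+\eps^3\kappa^3z^2/J$ and $\int\phi_0'(z\phi_0')'\dd z=m_1^2/2$. Replacing $\phi'$ by $\phi_0'$ on the left of \eqref{ident} costs $\cO(\eps^4)$, so
\[
\int f(z;\kappa,\sigma_*)\phi_0'\dd z=c_\eps\kappa+\tfrac12\eps^3m_1^2\kappa^3+\cO(\eps^4)
\]
with $c_\eps$ independent of $\kappa$. The left side is $O(\eps^{10})$ at $\kappa_*$ by Step 1. This forces $c_\eps=-\frac12\eps^3m_1^2\kappa_*^2+O(\eps^4)$. The dependence on $\sigma$ is given by \eqref{Fexp} and \eqref{solv}, and we obtain
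\begin{equation}\label{Lambda}
\Lambda=\eps^2\frac{m_0}{m_1^2}\kappa\tau+\frac{\eps^3}2\kappa(\kappa^2-\kappa_*^2)
+\tau\,\cO(\eps^3)+(\kappa-\kappa_*)\,\cO(\eps^4).
\end{equation}

\smallskip\noindent\emph{Step 3. The tangential part.}
With $\mu_{\rm rad}=\mu_0-K\phi'$, \eqref{lap} gives
\[
\rF(\phi)=\rF_{\rm rad}-\mathcal T\mu_{\rm rad}-(-\eps^2\Delta+W''(\phi)-\eps\eta_1)\mathcal T\phi .
\]
For any profile, $\mathcal Tg=\eps^2\kappa_{ss}J^{-2}\p_\kappa g+\eps^2\kappa_s^2(J^{-1}\p_\kappa)^2g$. Here $\p_\kappa\mu_{\rm rad}=-\eps\phi_0'+\cO(\eps^2)$ and $\p_\kappa\phi=\cO(\eps^2)$ are localized. By \eqref{g1} and the Moser estimates, $\|\kappa_{ss}\|_{2,\eps}+\|\kappa_s^2\|_{2,\eps}\lesssim|h|_4$. So \eqref{loc} gives, in $L^2$,
\[
\rF(\phi)=\rF_{\rm rad}+\eps^3\kappa_{ss}\phi_0'+O(\eps^{9/2}|h|_4).
\]

\smallskip\noindent\emph{Step 4. Conclusion.}
Set
\[
w=\Pi_0\omega,\qquad U=\eps\Lambda+\eps^4\kappa_{ss}.
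\]
On $\Omega$ we have $\p_y\omega=\p_y\kappa\,\p_\kappa\omega$. From \eqref{omega2}, \eqref{tau}, \eqref{g1} and \eqref{loc},
\[
\|\omega\|_{4,\eps}+\|\p_y\omega\|_{3,\eps}\lesssim\eps^{1/2}(\eps^2|r|+\eps^3|h|_3)\le\eps^{-1/2}D_0,
\qquad |\ip\omega|\lesssim D_0 .
\]
The first bound persists with any polynomial weight in $z$. By \eqref{lin} and \eqref{Lloc}, every term of $\bL-L^2$ contains a factor $\eps$ or a derivative $\eps\p_y$. Hence $\|\bL\omega-L^2\omega\|\lesssim\eps^{1/2}D_0$. Also $\|\Pi_0\bL1\|\lesssim\eps^{1/2}$, since $\bL1$ is the profile $L^21$ up to a uniform error $O(\eps)$. Together with Steps 1--3 this gives
\[
\Pi_0\big(\rF(\Phi_\bp)-\bL w\big)=\alpha\Pi_0Z_1U+O(\eps^{1/2}D_0).
\]
The orthogonality in \eqref{omega} and $J=1+\eps z\kappa$ give $\|Z_1^*w\|\lesssim\eps^{1/2}D_0$. Lemma \ref{l:tan} bounds $\dot w$.

It remains to expand $U$. We have $\|\kappa-R^{-1}\|_{H^1}\lesssim\delta$ and $|\kappa_*-R^{-1}|\lesssim|r|$. By \eqref{tau} and \eqref{g1}, the following hold up to errors $O(\delta D_j)$ in $H^j$:
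\[
\eps^3\kappa\tau=-\frac{\eps^3c_\sigma}Rr,\quad
\frac{\eps^4}2\kappa(\kappa^2-\kappa_*^2)=-\frac{\eps^4}{R^3}(h+h''),\quad
\eps^4\kappa_{ss}=-\frac{\eps^4}{R^3}(h+h'')'' .
\]
The remainders in \eqref{Lambda} contribute $O(\eps D_0)$. This proves the bound on $U-\xi_0$. In particular $\|U\|\lesssim D_0$, so by \eqref{ZZ} the mean of $\alpha Z_1U$ can be put into $\cR$.
\end{proof}

\subsection{Coercivity and coupling}

\begin{defn}[Meander space]
Let $\mathbf g=(R,A,h,h',h'',\eps h''',\eps^2h^{(4)},\dots)$ be a list of fixed length. For $|k|\le N$ let $\varphi_k(z;\mathbf g)=\overline{\varphi_{-k}}$ be localized $\cO(1)$ profiles, uniformly in $k$, with $\mathbf g$ in the role of $(\kappa,\sigma)$. The meander space at $\bp$ is the range of the map $Y=Y_\bp:G\to L^2(\Omega)$,
\[
Y\zeta=Z_1\zeta+\eps^{1/2}\sum_{|k|\le N}\zeta_k\,\varphi_k(z;\mathbf g(y))\,e^{iky},
\qquad \zeta=\sum_{|k|\le N}\zeta_ke^{iky}.
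\]
\end{defn}

The choice $\varphi_k=0$ works. We allow the extra term only to include the space $\mathcal Z_*^1$ of \cite[Definition 3.12]{CP}, where $R^{1/2}\varphi_k=\varphi_{1,k}+i\eps kR^{-1}\varphi_{2,k}$.

\begin{lemma}\label{l:Y}
For $\zeta\in G$ we have $\nin{(Y-Z_1)\zeta}\lesssim\eps\|\zeta\|$ and $\|\dot Y\zeta\|\lesssim\eps^{-3/2}\|\xi\|\|\zeta\|$.
\end{lemma}

\begin{proof}
Let $\Xi(z,y,\mathbf g)$ be the sum over $k$, with $\mathbf g$ an independent variable. Sobolev embedding in $\mathbf g$ and Parseval's identity in $y$ give the first bound below, and the Cauchy--Schwarz inequality gives the second:
\[
\big\|\sup_{\mathbf g}|\Xi|\big\|_{L^2(\bS)}\lesssim(1+|z|)^{-2}\|\zeta\|,\qquad
|\Xi|\lesssim\eps^{-1/2}(1+|z|)^{-2}\|\zeta\| .
\]
The same bounds hold after applying $\p_z$, $\eps\p_y$ and $\p_{\mathbf g}$. The first one gives the first claim, as $\mathbf g(y)$ has bounded $\eps\p_y$-derivatives. For the second claim, note that $\|\dot{\mathbf g}\|\lesssim\eps^{-2}\|\xi\|$. With \eqref{dots}, the pointwise bound gives $\|\dot\Xi\|\lesssim\eps^{-2}\|\xi\|\|\zeta\|$. Likewise $\|\dot Z_1\zeta\|\lesssim(\eps^{-1}\|\zeta\|_\infty+\|\zeta'\|_\infty)\|\xi\|\lesssim\eps^{-3/2}\|\xi\|\|\zeta\|$.
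\end{proof}

\begin{lemma}\label{l:coer}
For every $v\in H^4(\Omega)$,
\begin{align}
\ip{\bL v,v}&\ge c\eps\nin v^2+c\rho\|Z_1^*v\|^2-C\|PZ_1^*v\|^2,\label{coer}\\
\|Y^*\Pi_0\bL v\|&\lesssim\|PZ_1^*v\|+\eps\nin v .\label{coup}
\end{align}
\end{lemma}

\begin{proof}
Put $A_j=\lambda_j-\eps^2\p_s^2$. From \eqref{Lloc} and the decay of $\psi_j$, integrating by parts in $z$ for the second bound, we get
\begin{equation}\label{inter}
\|\cL Z_j\zeta-Z_jA_j\zeta\|\lesssim\eps\|\zeta\|_{2,\eps},\qquad
\|Z_j^*\cL v-A_jZ_j^*v\|\lesssim\eps\nin v .
\end{equation}
Let $\zeta\in G$. By Lemma \ref{l:Y} and \eqref{ZZ}, $\nin{\Pi_0Y\zeta-Z_1\zeta}\lesssim\eps\|\zeta\|$. So, up to errors $O(\eps\nin v\|\zeta\|)$,
\[
\ip{\bL v,\Pi_0Y\zeta}=\ip{\cL v,\cL Z_1\zeta}=\ip{Z_1^*v,A_1^2\zeta}.
\]
Since $A_1$ is uniformly bounded on $G$, this proves \eqref{coup}.

We turn to \eqref{coer}, and first claim that for $f\in H^2(\Omega)$
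\begin{equation}\label{gap}
\ip{\cL f,f}\ge c\|f\|^2-C\big(\|Z_0^*f\|^2+\|Z_1^*f\|^2\big).
\end{equation}
Take a smooth partition $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|\eps z|\le\ell/2$ and $\chi_1$ supported in $|\eps z|\le\ell$. Then $\ip{\cL f,f}=\sum_i\ip{\cL\chi_if,\chi_if}+O(\eps^2\|f\|^2)$. On the support of $\chi_2$ we have $W''(\Phi_\bp)\ge c$. In the other term discard the tangential gradient and put $g=(\eps RJ)^{1/2}\chi_1f$. What remains is $\iint gLg\dd z\dd y+O(\eps\|f\|^2)$. On each fiber the spectral gap of $L$ gives
\[
\int gLg\dd z\ge c\int g^2\dd z-C\sum_{j=0,1}\Big(\int g\psi_j\dd z\Big)^2 .
\]
Since $\int g\psi_j\dd z=Z_j^*f+O(\eps\|f\|)$ in $L^2(\bS)$, \eqref{gap} follows.

Let $M^2=\|\cL v\|^2+\eps\|v\|^2$, so that $\eps\nin v^2\lesssim M^2$. Write $v=Z_0\zeta_0+Z_1\zeta_1+v_2$ with $\zeta_j=Z_j^*v$. By \eqref{ZZ}, $\|Z_j^*v_2\|\lesssim\eps\|v\|$. So \eqref{inter} gives $\ip{\cL v_2,v_2}=\ip{\cL v,v_2}+O(\eps\nin v^2)$, and \eqref{gap} yields $\|v_2\|\lesssim M$. Again by \eqref{inter},
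\[
\rho^{1/2}\|(1-P)\zeta_1\|\lesssim\|A_1\zeta_1\|\lesssim M .
\]
Therefore
\begin{equation}\label{rest}
\|\zeta_1\|+\|v-Z_0\zeta_0\|\lesssim\rho^{-1/2}M+\|P\zeta_1\| .
\end{equation}

Multiplying $L\psi_0=\lambda_0\psi_0$ by $z\psi_0'$ gives $\int z\phi_0'W'''(\phi_0)\psi_0^2\dd z=2\int\psi_0'^2\dd z$. The term of $q$ containing $\kappa$ in \eqref{Lloc} is odd, and $L\phi_1=\sigma L^{-1}1+\frac{\eta_d}2z\phi_0'$. So on every fiber
\[
\int q\psi_0^2J\dd z=\sigma S_1+\eta_d\int\big(\psi_0'^2+W''(\phi_0)\psi_0^2\big)\dd z+O(\eps)
=\lambda_*+O(\eps^{1/2}),
\]
where we used \eqref{tau}. Thus $|\ip{(q-\lambda_*)Z_0\zeta_0,Z_0\zeta_0}|\lesssim\eps^{1/2}\|v\|^2\le M\|v\|$. With \eqref{lin} and \eqref{rest} we obtain
\[
\ip{\bL v,v}\ge\|\cL v\|^2+\eps\lambda_*\|v\|^2-C\eps\|v\|\big(\rho^{-1/2}M+\|P\zeta_1\|\big)
\ge cM^2-\|P\zeta_1\|^2 .
\]
The last step uses \eqref{PSC}, $\eps\|v\|\le\eps^{1/2}M$ and $\eps\ll\rho$. Now \eqref{rest} gives \eqref{coer}.
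\end{proof}

\section{Dynamics of the meander parameters}\label{s:dyn}

\subsection{Projection onto the manifold}
For $u$ with mass \eqref{mass} we consider decompositions
\begin{equation}\label{dec}
u=\Phi_\bp+v^\perp,\qquad Y_\bp^*v^\perp=0,\qquad \bp\in\cP_{2\delta},\qquad \nin{v^\perp}<\eps^{9/4}.
\end{equation}
Here $v^\perp$ is massless and orthogonal to the meander space. These are the conditions that define the projection in \cite[Definition 4.1]{CP}.

\begin{lemma}\label{l:proj}
A decomposition \eqref{dec} continues, in a locally unique and $C^1$ way, to nearby $u$ of the same mass. Along a differentiable path,
\begin{equation}\label{mod0}
PV=-\alpha^{-1}Y^*\dot u+O(\eps\|\xi\|)\quad\text{in }L^2(\bS).
\end{equation}
If $u_0=\Phi_{\bp^0}+v_0$ with $\bp^0\in\cP_\delta$, $\ip{v_0}=0$ and $\nin{v_0}\le\eps^{5/2}$, then $u_0$ has a decomposition \eqref{dec} with
\begin{equation}\label{init}
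\eps^{-1/2}|r|+|h|_3\le\delta+C\rho^{3/4},\qquad \nin{v^\perp}\lesssim\eps^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{l:tan} and \ref{l:Y} and \eqref{ZZ}, the derivative of $\bp\mapsto Y_\bp^*(u-\Phi_\bp)$ is
\[
-Y^*\dot\Phi_\bp+\dot Y^*v^\perp=\alpha\big(PV+O(\eps\|\xi\|)\big).
\]
By \eqref{g3} this equals $\alpha(\xi+O(\delta\|\xi\|))$, so it is invertible. The implicit function theorem gives the continuation and \eqref{mod0}.

Now follow the path $\Phi_{\bp^0}+tv_0$, $0\le t\le1$, starting from $v^\perp=0$. By \eqref{mod0}, $\|\xi\|\lesssim\eps^{1/2}\|v_0\|\le\eps^3$. Hence $\eps^{-1/2}|\dot r|+|\dot h|_3\lesssim N^3\eps^3\lesssim\rho^{3/4}$, and $\nin{\dot v^\perp}\lesssim\eps^{5/2}$ by Lemma \ref{l:tan}. These bounds keep the path strictly inside the region \eqref{dec} up to $t=1$, and they give \eqref{init}.
\end{proof}

\subsection{The modulation equation}
The lower order part of $\rF$ is
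\begin{equation}\label{lower}
\begin{aligned}
\mathcal H(u):=\rF(u)-\eps^4\Delta^2u={}&(\eps\eta_1-2W''(u))\eps^2\Delta u-W'''(u)|\eps\nabla u|^2\\
&+(W''(u)-\eps\eta_2)W'(u).
\end{aligned}
\end{equation}
It is Lipschitz from bounded subsets of $H^2$ to $L^2$. By the theory of semilinear parabolic equations \cite[Chapter 3]{Henry}, each $u_0\in H^2$ therefore has a unique solution of \eqref{flow}, continuous in $H^2$. It is smooth for $t>0$ and continues as long as its $H^2$ norm stays bounded.

Suppose that a solution satisfies \eqref{dec} on a time interval. With $w$ from Lemma \ref{l:res}, put
\[
v=v^\perp+w,\qquad B=D_0+\eps^{1/2}\nin v .
\]
From \eqref{res2}, $Y^*v^\perp=0$ and Lemma \ref{l:Y} we get
\begin{equation}\label{small}
\nin{v^\perp}\lesssim\eps^{-1/2}B,\qquad
\|PZ_1^*v\|\lesssim\eps\|v^\perp\|+\|Z_1^*w\|\lesssim\eps^{1/2}B .
\end{equation}
Let $\cN=\rF(u)-\rF(\Phi_\bp)-\bL v^\perp$. The rescaled Sobolev inequalities read $\|f\|_\infty\lesssim\eps^{-1}\nin f$ and $\|\eps\nabla f\|_{L^4}^2\lesssim\eps^{-1}\nin f^2$. So \eqref{lower}, \eqref{dec} and \eqref{small} give
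\begin{equation}\label{nonl}
\|\cN\|\lesssim\eps^{-1}\nin{v^\perp}^2\lesssim\eps^{3/4}B .
\end{equation}
By \eqref{res1} the flow takes the form
\begin{equation}\label{ut}
-\p_tu=\alpha Z_1U+\Pi_0\bL v+\cR+\Pi_0\cN .
\end{equation}

\begin{lemma}\label{l:mod}
As long as \eqref{dec} holds,
\begin{equation}\label{mod}
\begin{gathered}
\|\xi\|\lesssim D_0+\eps B,\qquad \|\xi-\xi_0\|_{H^1}\lesssim\delta D_1+\rho^{1/4}B,\\
\|V-U\|\lesssim\eps\rho^{-1/4}(D_1+B).
\end{gathered}
\end{equation}
Moreover $X^2=\eps^{-1}r^2+|h|_3^2$ satisfies
\begin{equation}\label{dX}
\ddt X^2+\frac{11}{10}\frac{\eps^4}{R_0^4}|h|_5^2+c\eps^{-4}D_1^2\le C\rho^{1/2}\eps^{-3}\nin v^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply $Y^*$ to \eqref{ut}. The first term gives $\alpha PU+O(\eps^{1/2}D_0)$. The others are $O(\eps^{1/2}B)$ by \eqref{coup}, \eqref{small}, \eqref{res2} and \eqref{nonl}. So \eqref{mod0} becomes $\|P(V-U)\|\lesssim\eps(B+\|\xi\|)$. With \eqref{g3} this gives the bound on $\|\xi\|$, and then $\|P(V-U)\|\lesssim\eps B$. Next write
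\[
\xi-\xi_0=P(\xi-V)+P(V-U)+P(U-\xi_0).
\]
In $H^1$ the three terms are $O(\delta\|\xi\|_{H^1})$, $O(N\eps B)$ and $O(\delta D_1)$. Since $\|\xi_0\|_{H^1}\lesssim D_1$, the second bound follows. For the third, use
\[
\|(1-P)(V-U)\|\le N^{-1}\|V-U\|_{H^1}\lesssim N^{-1}(D_1+B).
\]

The mean of $\xi$ is $R_0\dot r$, and its part with frequencies $k\ge2$ is $R\dot h$. For these frequencies $(k^2-1)^2\ge\frac9{16}k^4$. Hence \eqref{xi0} gives
\[
\ddt X^2\le-c\eps^2r^2-\frac98\frac{\eps^4}{R^4}|h|_5^2+C\big(\eps^{-1}|r|+|h|_5\big)\|\xi-\xi_0\|_{H^1}.
\]
The last bracket equals $\eps^{-4}D_1$. Since $R=R_0(1+O(\delta))$ and $\frac98>\frac{11}{10}$, \eqref{dX} follows from \eqref{mod} and Young's inequality.
\end{proof}

\section{Nonlinear stability}\label{s:stab}

\subsection{Control of the corrected perturbation}

\begin{lemma}\label{l:v}
As long as \eqref{dec} holds,
\begin{align}
\ddt\|v\|^2+c\eps\nin v^2&\le C\big(D_0^2+\eps\rho^{-3/2}D_1^2\big),\label{dv}\\
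\ddt\|\eps^2\Delta v\|^2+\|\eps^2\Delta v\|^2&\le C\big(\|v\|^2+\eps^{-1}D_0^2\big).\label{dv2}
\end{align}
\end{lemma}

\begin{proof}
We have $\p_tv=\p_tu-\dot\Phi_\bp+\dot w$. So \eqref{ut}, Lemma \ref{l:tan}, \eqref{res2}, \eqref{nonl} and \eqref{mod} give
\begin{equation}\label{veq}
\p_tv+\Pi_0\bL v=\alpha Z_1(V-U)+\cR',\qquad \|\cR'\|\lesssim\eps^{1/2}D_0+\eps^{3/4}B .
\end{equation}
Pair this with $v$, which is massless. By \eqref{coer} and \eqref{small},
\[
\frac12\ddt\|v\|^2+c\eps\nin v^2+c\rho\|Z_1^*v\|^2
\le C\eps B^2+\alpha\|V-U\|\|Z_1^*v\|+\|\cR'\|\|v\| .
\]
Young's inequality and \eqref{mod} then give
\[
\ddt\|v\|^2+c\eps\nin v^2\le C\big(D_0^2+\eps^{1/2}B^2+\eps\rho^{-3/2}(D_1+B)^2\big).
\]
As $B^2\le2D_0^2+2\eps\nin v^2$, the terms containing $v$ on the right can be absorbed. This proves \eqref{dv}.

By \eqref{veq} and $\|V-U\|\lesssim B$ we also have $\|\p_tv+\eps^4\Delta^2v\|\lesssim\nin v+\eps^{-1/2}D_0$. Pairing with $\eps^4\Delta^2v$ gives
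\[
\ddt\|\eps^2\Delta v\|^2+\|\eps^4\Delta^2v\|^2\le C\big(\|\eps^2\Delta v\|^2+\|v\|^2+\eps^{-1}D_0^2\big).
\]
Now \eqref{dv2} follows from $\|\eps^2\Delta v\|^2\le\|v\|\|\eps^4\Delta^2v\|$.
\end{proof}

\subsection{Relaxation to equilibrium}

\begin{thm}\label{main}
Assume \eqref{PSC}. There are $C,c,\delta_0>0$ such that the following holds for $\delta\le\delta_0$, $\rho\le\rho_0(\delta)$, $\eps\le\eps_0(\delta,\rho)$, and $M_0$ satisfying \eqref{compat}. Let $u_0\in H^2(\Omega)$ have mass \eqref{mass}, and let $\nin{u_0-\Phi_{\bp^0}}\le\eps^{5/2}$ for some $\bp^0\in\cP_\delta$.

Then the solution of \eqref{flow} is global. For all $t\ge0$ it has the form $u=\Phi_{\bp(t)}+v^\perp$, with $\bp(t)\in\cP_{2\delta}$ and with $v^\perp$ massless and orthogonal to the meander space. Moreover
\begin{gather}
\nin{v^\perp}^2\le C\eps^5\rho^{-3/2}e^{-c\eps^4t},\label{T1}\\
|\rp_0-\rp_0^*|^2+\eps|h|_3^2\le2\eps\delta^2e^{-c\eps^4t},\label{T2}\\
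\eps^4\int_0^\infty e^{c\eps^4t}|h|_j^2\dd t\le4^{j-5}R_0^4\delta^2\qquad(j\le5),\label{T3}
\end{gather}
and $\rp_0^*$ satisfies \eqref{p0}. The translation parameters $\rp_1,\rp_2$ stay within $C\delta$ of their initial values and converge. In particular $u(t)$ tends in $H^2$ to a translate of $\Phi_*$.
\end{thm}

\begin{proof}
Start from the decomposition \eqref{init}. Let $[0,T)$ be the maximal interval on which the solution exists and this decomposition continues within \eqref{dec}.

\smallskip\noindent\emph{Step 1. The Lyapunov function.}
Set
\[
\cE=X^2+\rho^{1/4}\eps^{-4}\|v\|^2,\qquad
\cD=\eps^{-4}D_1^2+\rho^{1/4}\eps^{-3}\nin v^2\ \ge\ \eps^4\cE .
\]
Add $\rho^{1/4}\eps^{-4}$ times \eqref{dv} to \eqref{dX}. For $\eps\le\rho^{3/2}$ the right side is at most $C\rho^{1/4}\cD$, and for small $\rho$ it can be absorbed. So, with a constant $c$ that we now fix,
\begin{equation}\label{lyap}
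\ddt\cE+c\eps^4\cE+c\cD+\frac{11}{10}\frac{\eps^4}{R_0^4}|h|_5^2\le0 .
\end{equation}
Since $D_0\lesssim\eps^3X$, \eqref{res2} and \eqref{init} give $\nin{v(0)}\lesssim\eps^{5/2}$. Hence
\[
\cE(0)\le(\delta+C\rho^{3/4})^2+C\eps\le\tfrac{11}{10}\delta^2 .
\]
Integrating \eqref{lyap}, we find for $t<T$
\begin{equation}\label{int}
e^{c\eps^4t}\cE(t)+\int_0^te^{c\eps^4t'}\Big(c\cD+\frac{11}{10}\frac{\eps^4}{R_0^4}|h|_5^2\Big)\dd t'
\le\frac{11}{10}\delta^2 .
\end{equation}
This gives \eqref{T2} and, as $|h|_{j+1}\ge2|h|_j$, also \eqref{T3} on $[0,T)$. In addition $\eps^{-1/2}|r|+|h|_3\le\sqrt2X\le\frac32\delta$.

\smallskip\noindent\emph{Step 2. The perturbation.}
By \eqref{int}, $e^{c\eps^4t}D_0^2\lesssim\eps^6$. So by \eqref{dv} the function $I=e^{c\eps^4t}\|v\|^2$ satisfies, for some $c'>0$,
\[
\ddt I+c'\eps I\le C\eps^6+C\eps^5\rho^{-3/2}e^{c\eps^4t}\cD,\qquad I(0)\lesssim\eps^5 .
\]
By \eqref{int} again, $I\lesssim\eps^5\rho^{-3/2}$. Then \eqref{dv2} gives the same bound for $e^{c\eps^4t}\|\eps^2\Delta v\|^2$, and \eqref{res2} gives it for $e^{c\eps^4t}\nin w^2$. This proves \eqref{T1} on $[0,T)$.

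\smallskip\noindent\emph{Step 3. Translations and continuation.}
By \eqref{mod}, $|\dot\bp|^2\lesssim D_0^2+\eps^3\nin v^2\lesssim\eps^4\cD$. The Cauchy--Schwarz inequality and \eqref{int} give
\[
\int_0^T|\dot\bp|\dd t\lesssim\Big(\int_0^Te^{c\eps^4t}\cD\dd t\Big)^{1/2}
\Big(\int_0^\infty\eps^4e^{-c\eps^4t}\dd t\Big)^{1/2}\lesssim\delta .
\]
So $\bp$ moves by at most $C\delta$ and has a limit as $t\to T$. Suppose that $T<\infty$. The solution is bounded in $H^2$, so it extends beyond $T$. By Steps 1 and 2 it still satisfies \eqref{dec} at time $T$. Lemma \ref{l:proj} then continues the decomposition, a contradiction. Hence $T=\infty$.
\end{proof}

\begin{remark}[Comparison with {\cite[Theorem 5.8]{CP}}]\label{compare}
The set $\cP_\delta$ is $\cO_\delta^\circ$ there. Up to a factor $1+O(\eps)$, $c_\sigma$ is the constant $c_0m_1^2R_0/m_0$ of \cite{CP}. So \eqref{compat} follows from the hypothesis made there, and \eqref{p0} is the same expansion of $\rp_0^*$. The further splitting of $v^\perp$ in \cite{CP} is just orthogonal projection onto the pearling space. Our estimates contain those of \cite{CP} once two printed constants are corrected.

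First, the bound $C\eps^{5/2}\rho^2$ for $v^\perp$ already fails at $t=0$. The proof in \cite{CP} uses $C\eps^{5/2}\rho^{-2}$, which \eqref{T1} improves.

Second, the integral in \eqref{T3} is there bounded by $4\delta^2$ for $j\le4$. This follows from \eqref{T3} if $R_0\le2$. It holds whenever $R_0^4<18$, since the factors $\frac{11}{10}$ in \eqref{dX} and in the bound on $\cE(0)$ may be taken arbitrarily close to $\frac98$ and $1$ respectively. It is false if $R_0^4>18$, so the dependence on $R_0$ is necessary. To see this, let $\mathbf b=8(\rp_3,\rp_4)$. Take $u_0=\Phi_\bp$ with $r=0$ and with $h$ of frequency two, $|h|_3=|\mathbf b|=\vartheta\delta$, $\vartheta<1$. By \eqref{xi0} and \eqref{mod},
\[
\ddt|\mathbf b|^2\ge-18\eps^4R^{-4}|\mathbf b|^2-C(\delta+\rho^{1/8})\cD .
\]
Integrate, and use \eqref{int} and $|h|_4\ge2|\mathbf b|$, to get
\[
\eps^4\int_0^\infty|h|_4^2\dd t\ge\Big(\tfrac29R_0^4\vartheta^2-C(\delta+\rho^{1/8})\Big)\delta^2 .
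\]
For $R_0^4>18$, $\vartheta$ near $1$ and small $\delta,\rho$, this exceeds $4\delta^2$.
\end{remark}

\begin{remark}
By \eqref{Lambda}, $U$ is at leading order the regularized curve lengthening velocity. From \eqref{mod} and \eqref{int} we get $\int_0^\infty\|V-U\|^2\dd t\lesssim\eps^6\rho^{-3/4}\delta^2$, to be compared with $\int_0^\infty\|U\|^2\dd t\lesssim\eps^4\delta^2$. This is a time-integrated counterpart of the separate pointwise estimate \cite[Proposition 5.9]{CP}, which we do not reprove.
\end{remark}

\section{Appendix}

\begin{prop}\label{exist}
Under \eqref{PSC} and \eqref{compat}, with $\delta$ and $\eps$ small, a circular equilibrium in the sense of Definition \ref{d:eq} exists.
\end{prop}

\begin{proof}
Fix $R$ with $|R-R_0|\le\ell$ and let $\kappa=1/R$. For $\sigma=\sigma_1^*$ and $\phi_3=0$ we have $\rF_{\rm rad}-\eps\sigma=\cO(\eps^3)$. Suppose that $\sigma=\sigma_1^*+O(\eps)$ and $\phi_3=\cO(1)$ give $\rF_{\rm rad}-\eps\sigma=\eps^jg$, with $j\ge3$ and $g=\cO(1)$. Add $\eps^{j-2}\varsigma$ to $\sigma$ and $\eps^{j-3}\psi$ to $\phi_3$. By \eqref{Frad} and \eqref{Fexp}, $g$ is replaced by
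\[
g+\varsigma\,\p_\sigma\rF_2+L^2\psi+\cO(\eps).
\]
By \eqref{solv} we can choose $\varsigma$ so that the sum of the first two terms is orthogonal to $\phi_0'$, and then cancel it by the choice of $\psi$. Repeat until $j=25$. All choices are continuous in $R$. So \eqref{massf} and the intermediate value theorem give a radius $R_*$ at which \eqref{mass} holds. Call the resulting function $\Phi_{\rm app}$, and build the manifold from it with $\phi_e=0$.

Stationarity of $\Phi_*$ was used only in Step 1 of Lemma \ref{l:res}, to bound $f_*$ and $\cR_e$. Now $\cR_e=f_*=\cO(\eps^{25})$. Thus that lemma and the later estimates hold with $D_j+\eps^{25}$ in place of $D_j$ in all upper bounds. The right side of \eqref{lyap} becomes $C\eps^{46}$. For $u_0=\Phi_{\rm app}$ we have $v(0)=0$ and $\cE(0)=0$, so $\cE\lesssim\eps^{42}$. With \eqref{dv2} and Lemma \ref{l:tan} it follows as before that the solution is global, and that
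\[
\nin{u(t)-\Phi_{\rm app}(\,\cdot-a(t))}\lesssim\eps^{20}.
\]

An orbit bounded in $H^2$ is precompact, and its limit points are stationary because $\frac{\mathrm d}{\mathrm dt}\mathcal F(u)=-\|\p_tu\|^2$ \cite[Sections 3.3 and 4.3]{Henry}. After a translation we obtain a stationary solution $\Phi_{\rm app}+\phi_e$ with mass \eqref{mass} and $\nin{\phi_e}\lesssim\eps^{20}$. It satisfies
\[
\eps^4\Delta^2\phi_e=-\Pi_0\big(f_*+\mathcal H(\Phi_{\rm app}+\phi_e)-\mathcal H(\Phi_{\rm app})\big).
\]
By \eqref{lower} and the Moser estimates, $\|\phi_e\|_{j+4,\eps}\lesssim\|\phi_e\|_{j+2,\eps}+\eps^{25}$ successively for $j=0,2,4$. Hence $\|\phi_e\|_{C^5}\lesssim\eps^{-8}\|\phi_e\|_{8,\eps}\lesssim\eps^{12}$.
\end{proof}

\end{document}
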